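# A short proof by hand that α(C₇⁵) ≥ 367

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polak and Schrijver found by computer an independent set of size 367 in the fifth strong power of the 7-cycle, proving Θ(C₇) ≥ 367^{1/5} > 3.2578. We give a short proof of their theorem that needs neither a computer nor a list of codewords. Multiplication by −7 has order five modulo 382. We delete three of its orbits and round the remaining 382 − 15 = 367 residues using seven arcs. Only two possible conflicts then need checking.

## 1. Introduction

Identify the vertices of the cycle $C_7$ with $\mathbb Z_7$. Call two letters $a,b\in\mathbb Z_7$ *confusable* if $a-b\in\{0,\pm1\}$. Two distinct words in $\mathbb Z_7^n$ are adjacent in the strong power $C_7^n$ if their letters are confusable in every coordinate. Writing $\alpha$ for the independence number, the Shannon capacity [9] is
$$\Theta(C_7)=\sup_n\alpha(C_7^n)^{1/n}.$$

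**Theorem** (Polak and Schrijver [7]). *We have $\alpha(C_7^5)\ge 367$. Consequently $\Theta(C_7)\ge 367^{1/5}>3.2578$.*

### Previous work

Baumert et al. [1] proved $\alpha(C_7^5)\ge343$ by a linear construction that can be checked by hand. Mathew and Östergård [6] reached 350 by a computer search with prescribed symmetries.

Polak and Schrijver [7] started from the subgroup of $\mathbb Z_{382}^5$ generated by $(1,7,7^2,7^3,7^4)$. They shifted it, rounded it into $\mathbb Z_7^5$, and removed the conflicting words by computer, leaving 327. An optimization solver then added 40 words. Their certificate is the resulting list of 367 words, whose direct verification involves 67,161 pairs.

The bound was later recovered by program search [8] and by computational "nondeterministic rounding" of the same subgroup [2, Remark 6.3]. A set of size 367 is also the starting point of the Lean-verified construction in [3]. To my knowledge, 367 is still the best lower bound on $\alpha(C_7^5)$, and all earlier proofs of it rely on machine computation.

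In 2026 the capacity bound was improved using higher powers:

- to 3.258020 by Itty, Rosin, Carstensen and Reichman [4];
- to 3.258789 by Gao (see the accounts in [3, 10]);
- to 3.258805, and later 3.258827, by Buys, Polak and Zuiddam (see [3, 10]);
- to 3.258832 by Tandon [10].

All these constructions take a 367-word set in $C_7^5$ as input. The best known upper bound is Lovász's $\Theta(C_7)<3.3177$ [5].

### What is new

The contribution is a simpler proof of the full theorem. The numerical bound is unchanged.

We define a 367-word independent set by one formula, with no repair or extension step. The set is invariant under cyclic shifts of the coordinates. Its independence follows from a distance lemma and four multiplications modulo 382.

The subgroup, the idea of rounding it, and the statement of the distance lemma are due to Polak and Schrijver. We prove the lemma afresh, using the identity $3+7+39=49$ and twelve products in place of their 59-row table. No cited result is used in the proof.

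## 2. The distance lemma

For $x\in\mathbb Z_{382}$, let $\|x\|$ be the least absolute value of an integer representing $x$. Put $q=-7$. Modulo 382,
$$q^2=49,\qquad q^3=39,\qquad q^4=109,\qquad q^5=1.$$
Exponents of $q$ and coordinates of words are read modulo 5. The *orbit* of $x$ is $\{x,qx,q^2x,q^3x,q^4x\}$.

**Lemma.** *For every nonzero $d\in\mathbb Z_{382}$ there is a $j$ with $\|q^jd\|\ge108$.*

*Proof.* Let $m=\max_j\|q^jd\|$, and suppose that $1\le m\le107$. The orbit of $d$ contains $m$ or $-m$, so
$$\|7m\|,\ \|39m\|,\ \|49m\|,\ \|109m\|\ \le\ m. \tag{1}$$

Choose integers $a,b,c\in[-m,m]$ congruent to $7m,39m,49m$ respectively. Since $3+7+39=49$, the integer
$$(m+a)+(m+b)+(m-c)$$
is divisible by 382. Each of its three terms lies in $[0,2m]$. The first is nonzero, because it is congruent to $8m$ and $191\nmid m$. Hence $6m\ge382$, and so $m\ge64$.

If $64\le m\le95$, then $m<7m-382<382-m$. This gives $\|7m\|>m$, contrary to (1).

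Twelve values of $m$ remain:

| $m$ | $k$ | $km \bmod 382$ |
|---|---|---|
| 96, 97, 98, 99 | 49 | 120, 169, 218, 267 |
| 101, 102, 103 | 39 | 119, 158, 197 |
| 104, 105, 106 | 49 | 130, 179, 228 |
| 100, 107 | 109 | 204, 203 |

Every entry in the last column lies in $[108,274]$. Thus $\|km\|\ge108$, again contrary to (1). ∎

## 3. Proof of the theorem

### The construction

Take the following seven disjoint arcs of $\mathbb Z_{382}$, indexed by $\mathbb Z_7$:

| $A_0$ | $A_1$ | $A_2$ | $A_3$ | $A_4$ | $A_5$ | $A_6$ |
|---|---|---|---|---|---|---|
| $[-14,40]$ | $[42,94]$ | $[98,149]$ | $[151,206]$ | $[207,258]$ | $[260,314]$ | $[315,367]$ |

Define $f(x)=i$ for $x\in A_i$.

The arcs miss only the six residues $41,95,96,97,150,259$. These all lie in the orbits of 95, 96 and 97, because
$$q\cdot41=95,\qquad q\cdot150=96,\qquad q\cdot259=97.$$
Let $T$ be the complement in $\mathbb Z_{382}$ of these three orbits. Then $qT=T$, the function $f$ is defined on all of $T$, and
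$$|T|\ge382-3\cdot5=367.$$
For $t\in T$, define the word
$$w(t)=\bigl(f(t),\,f(qt),\,f(q^2t),\,f(q^3t),\,f(q^4t)\bigr)\in\mathbb Z_7^5.$$

### Independence

Let $s,t\in T$ be distinct. We show that $w(s)$ and $w(t)$ have nonconfusable letters in some coordinate.

By the lemma, there is a $j$ such that $x=q^js$ and $y=q^jt$ satisfy $\|x-y\|\ge108$. If $f(x)$ and $f(y)$ are not confusable, coordinate $j$ works.

Otherwise $x$ and $y$ both lie in some $A_i\cup A_{i+1}$. For $i=0,\dots,6$, these unions are contained in the arcs
$$[-14,94],\quad[42,149],\quad[98,206],\quad[151,258],\quad[207,314],\quad[260,367],\quad[315,422].$$
The endpoints differ by 108 in the first and third arcs, and by 107 in the other five. Therefore
$$\{x,y\}=\{-14,94\}\qquad\text{or}\qquad\{x,y\}=\{98,206\}.$$

Now look at the preceding coordinate. Modulo 382,
$$\{-14,94\}=q\cdot\{2,314\},\qquad \{98,206\}=q\cdot\{-14,298\}.$$
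So $\{q^{j-1}s,\,q^{j-1}t\}$ is $\{2,314\}$ or $\{-14,298\}$. Each of these pairs has one point in $A_0$ and the other in $A_5$. The letters of $w(s)$ and $w(t)$ in coordinate $j-1$ are thus 0 and 5, which are not confusable.

The words $w(t)$, for $t\in T$, are therefore distinct and pairwise nonadjacent. This proves $\alpha(C_7^5)\ge367$. Since $3.2578^5<366.97$, it follows that $\Theta(C_7)\ge367^{1/5}>3.2578$. ∎

## 4. Remarks

These remarks explain the construction and are not needed for the proof.

**Why only three orbits are lost.** Suppose seven arcs covered all of $\mathbb Z_{382}$. The seven unions of consecutive arcs would then have total size $2\cdot382=7\cdot108+8$. The lemma alone handles unions spanning at most 108 points, so there is an excess of eight. Omitting six points reduces the total span by six, and these points are chosen to fall two to an orbit. The remaining excess produces the two exceptional pairs, which the preceding coordinate separates.

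**Relation to the original code.** Replacing 7 by $-7$ changes the signs of two coordinates in the subgroup of [7]. After this change and a translation by 191, the endpoints of our arcs are within two units of those used for rounding in [7]. The automorphism
$$(y_0,\dots,y_4)\mapsto(y_0-3,\ 5-y_1,\ y_2-3,\ 5-y_3,\ y_4-3)$$
of $C_7^5$ sends $w(191),w(192),w(193)$ to $02020,\ 02112,\ 02204$, the first three words of their list. Our set is thus a symmetric variant of theirs, and the symmetry is what makes the verification short.
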